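\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bVar}{\mathbf{Var}}
\newcommand{\Chow}{\mathrm{Chow}^{\mathrm{eff}}}
\newcommand{\DMhat}{\widehat{\mathrm{DM}}_{\mathrm{gm}}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Pic}{\mathrm{Pic}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}

\title[Motivic decompositions via the functional equation]{Motivic decompositions of moduli spaces of vector bundles via the functional equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M(r,L)$ be the moduli space of stable bundles of rank $r$ with fixed determinant $L$ of degree $1$ on a curve $C$. For $r=2,3$, G\'omez and Lee wrote its motivic class as a positive sum of products of symmetric powers of $C$. We give a short proof of their theorem. In rank $3$, their sum is a value of a polynomial built from the first coefficients of $Z(C,t)Z(C,\LL t)$. By the functional equation, the difference between the polynomial and the series depends on only two constants, which are found by two substitutions.
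\end{abstract}
\maketitle

\section{Introduction}

Fix an algebraically closed field $\KK$ of characteristic $0$, a smooth projective curve $C$ over $\KK$ of genus $g\geq2$, and a line bundle $L$ of degree $1$ on $C$. The stable bundles of rank $r$ and determinant $L$ are parametrized by a smooth Fano variety $M(r,L)$. Its cohomology can be computed by the method of Harder and Narasimhan \cite{HN,DR}, which del Ba\~no carried over to motives \cite{Bano}. The answer is an alternating sum of fractions. One would rather have a sum of motives of varieties, since by a prediction of Orlov \cite{Orlov} such a sum should reflect a semiorthogonal decomposition of the derived category.

In rank $2$, a formula of this kind was found by Lee \cite{Lee} and proved again by G\'omez and Lee \cite{GL}; see also \cite{BGM}. Write $C_k$ for the $k$-th symmetric power of $C$ and $\chi$ for the motivic Poincar\'e polynomial.

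\begin{theo}[\cite{Lee,GL}]\label{rank2}
In $\widehat{K_0}(\Chow)$,
\[
\chi(M(2,L))=\sum_{k=0}^{g-2}\chi(C_k)(\LL^k+\LL^{3g-3-2k})+\chi(C_{g-1})\LL^{g-1}.
\]
\end{theo}

The main result of \cite{GL} is the analogue in rank $3$.

\begin{theo}[\cite{GL}]\label{rank3}
In $\widehat{K_0}(\Chow)$,
\begin{align*}
\chi(M(3,L))={}&\sum_{(k_1,k_2)}\chi(C_{k_1}\times C_{k_2})
(\LL^{k_1+2k_2}+\LL^{8g-8-2k_1-3k_2})\\
&+\chi(C_{g-1}\times C_{g-1})\LL^{3g-3},
\end{align*}
where the sum runs over the pairs of nonnegative integers with $k_1+k_2<2g-2$, or with $k_1+k_2=2g-2$ and $k_1<g-1$.
\end{theo}

\begin{theo}[\cite{GL}]\label{completions}
Both formulas also hold for the classes of these varieties in $\widehat{K_0}(\bVar)$ and in $K_0(\DMhat)$.
\end{theo}

Fu, Hoskins and Pepin Lehalleur later lifted the formulas to isomorphisms of Chow motives \cite{FHP1,FHP2}. In rank $3$ they take Theorem \ref{rank3} as input, and we know of no proof of that theorem other than the original one. That proof expands the Harder--Narasimhan formula in powers of the class of the Jacobian. It then cuts the triangle of indices $(k_1,k_2)$ into three regions, rewrites each $C_k$ with $k\geq g$, and matches the resulting double sums by a five-term identity of rational functions.

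We start from the same classical formula and replace this whole comparison by one observation. Take the terms of degree at most $2g-2$ in $Z(C,t)Z(C,\LL t)$, where $Z$ is the motivic zeta function, and complete them to a polynomial $T(t)$ with the same functional equation as the product. The sum in Theorem \ref{rank3} is $T(\LL)$, and the functional equation forces
\[
Z(C,t)Z(C,\LL t)-T(t)=
\frac{a\,t^{2g-1}(1-\LL t)^2+b\,t^{2g}}{(1-t)(1-\LL t)^2(1-\LL^2t)}
\]
for two constants $a$ and $b$. After clearing the denominator, we read them off at $t=1$ and $t=\LL^{-1}$. Putting $t=\LL$ then gives the Harder--Narasimhan formula.

Recovering a reciprocal polynomial from the first half of its coefficients is an old device, familiar from the approximate functional equation for $L$-functions over function fields. The rank $2$ argument of \cite{GL}, which we keep, can be read as this device applied to $Z(C,t)$. The new step here is to apply it to the product of two zeta functions as a series in one variable, instead of to each factor.

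Section 2 fixes the rings and states del Ba\~no's formula. Section 3 recalls the functional equation with its proof. Theorems \ref{rank2} and \ref{rank3} are proved in Sections 4 and 5, and Theorem \ref{completions} in Section 6.

\bigskip

\noindent\textbf{Notation}. Motives have rational coefficients. In any of the rings below, $[X]$ is the class of a variety $X$. We abbreviate $q=\LL$, $J=[J(C)]$ and $c_k=[C_k]$. For $k<0$, the varieties $C_k$ and $\PP^k$ are empty.

\section{Preliminaries}

\subsection{Grothendieck rings}

Let $\widehat{K_0}(\Chow)$ be the $\LL$-adic completion of the Grothendieck ring of effective Chow motives. For $X$ smooth and projective, $\chi(X)$ is the class of the motive $h(X)$ in this ring. By \cite{GS}, $X\mapsto[h(X)]$ extends to a ring homomorphism $K_0(\bVar)\to K_0(\Chow)$.

Let $\widehat{K_0}(\bVar)$ be the completion of $K_0(\bVar)[\LL^{-1}]$ with respect to the subgroups $F^m$ generated by the classes $[X]\LL^{-n}$ with $\dim X-n\leq-m$. Classes of stacks in this ring are defined as in \cite{BD}. The motive with compact support gives a homomorphism
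$\chi_c:\widehat{K_0}(\bVar)\to K_0(\DMhat)$,
where $\DMhat$ is the dimensional completion of Voevodsky's category of geometric motives \cite{HP}. The elements $1-q^n$, $n\geq1$, are units in all three completed rings.

\subsection{Motivic Poincar\'e polynomials of the moduli spaces}

Put
\[
Z(t)=Z(C,t)=\sum_{k\geq0}c_kt^k,\qquad P(t)=(1-t)(1-qt)Z(t).
\]
By Proposition \ref{zeta} below, $P$ is a polynomial. Hence the elements
\[
z_i=\frac{P(q^i)}{(1-q^i)(1-q^{i+1})}\qquad(i\geq1)
\]
are defined in each of the three rings. We use the following two cases of del Ba\~no's solution of the Harder--Narasimhan recursion, in the form with fixed determinant. (With varying determinant there is one more factor $J$.)

\begin{theo}[{\cite[Theorem 4.11]{Bano}}]\label{HN}
In $\widehat{K_0}(\Chow)$,
\begin{align}
[M(2,L)]&=z_1-\frac{q^g}{(1-q)(1-q^2)}\,J,\label{HN2}\\
[M(3,L)]&=z_1z_2-\frac{q^{2g-1}(1+q)}{(1-q)(1-q^3)}\,Jz_1
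+\frac{q^{3g-1}}{(1-q)^2(1-q^2)^2}\,J^2.\label{HN3}
\end{align}
\end{theo}

In Section 6 we derive the same two formulas in $\widehat{K_0}(\bVar)$. We also explain there how one can do without Theorem \ref{HN} and $\chi_c$.

\section{Symmetric products of curves}

The next statement is Kapranov's functional equation \cite[Theorem 1.1.9]{Kapranov}. We need it without inverting $q$, so we recall the Riemann--Roch argument, which also appears in \cite[Section 3]{GL}.

\begin{prop}\label{zeta}
Over $K_0(\bVar)$, and hence over each of the three rings, $P(t)$ is a polynomial $\sum_{i=0}^{2g}p_it^i$ with $P(1)=J$ and
\begin{equation}\label{FE}
p_{g+i}=q^ip_{g-i}\qquad(0\leq i\leq g).
\end{equation}
\end{prop}

When $q$ is invertible, \eqref{FE} says that $P(t)=q^gt^{2g}P(1/qt)$.

\begin{proof}
For $k\geq g$, map $C_k$ and $C_{2g-2-k}$ to $\Pic^k(C)$ by $\Delta\mapsto\cO_C(\Delta)$ and $\Delta\mapsto K_C(-\Delta)$. Over the stratum where $h^0=m$, these maps are Zariski locally trivial with fibres $\PP^{m-1}$ and $\PP^{m-1-(k-g+1)}$. Therefore
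\[
c_k=q^{k-g+1}c_{2g-2-k}+J\,(1+q+\dots+q^{k-g}).
\]
Substituting this in $Z(t)$ gives
\begin{equation}\label{PS}
P(t)=(1-t)(1-qt)S(t)+Jt^g,
\end{equation}
where
\[
S(t)=c_{g-1}t^{g-1}+\sum_{k=0}^{g-2}c_k\,(t^k+q^{g-1-k}t^{2g-2-k}).
\]
In particular $\deg P\leq2g$ and $P(1)=J$. To check \eqref{FE} for the right side of \eqref{PS}, we may treat $q,J,c_0,\dots,c_{g-1}$ as indeterminates. It then follows from $S(t)=q^{g-1}t^{2g-2}S(1/qt)$.
\end{proof}

\section{The rank 2 case}

\begin{proof}[Proof of Theorem \ref{rank2}]
Put $t=q$ in \eqref{PS} and divide by $(1-q)(1-q^2)$. By \eqref{HN2} we get $[M(2,L)]=S(q)$, which is the asserted sum.
\end{proof}

\section{The rank 3 case}

Set $N=2g-2$ and $D(t)=(1-t)(1-qt)^2(1-q^2t)$. Define $f_n$ and $T$ by
\[
Z(t)Z(qt)=\frac{P(t)P(qt)}{D(t)}=\sum_{n\geq0}f_nt^n,
\]
\[
T(t)=f_Nt^N+\sum_{n=0}^{N-1}f_n\,(t^n+q^{2N-2n}t^{2N-n}).
\]

\begin{prop}\label{key}
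Let $q$ be an element of a commutative ring, and let $P=\sum_{i=0}^{2g}p_it^i$ be any polynomial over that ring satisfying \eqref{FE}. Then
\begin{equation}\label{identity}
D(q)T(q)=P(q)P(q^2)-q^{2g-1}(1+q)^2P(1)P(q)+q^{3g-1}(1+q+q^2)P(1)^2.
\end{equation}
\end{prop}

\begin{proof}
Since $D(0)=1$, both sides are polynomials with integer coefficients in $q,p_0,\dots,p_g$. We may therefore take these to be indeterminates and work over the field $\QQ(q,p_0,\dots,p_g)$.

Call a polynomial $A=\sum a_it^i$ \emph{symmetric about $m$} if
\[
A(t)=(qt)^{2m}A(1/q^2t),\qquad\text{that is,}\qquad
a_{m+i}=q^{2i}a_{m-i}\ \text{ for all }i.
\]
From their definitions, $T$ is symmetric about $2g-2$ and $D$ about $2$, so $DT$ is symmetric about $2g$. So is $P(t)P(qt)$, because
\[
P(t)=q^gt^{2g}P(1/qt),\qquad P(qt)=q^{3g}t^{2g}P(1/q^2t).
\]
Thus $P(t)P(qt)-D(t)T(t)$ is symmetric about $2g$. It has no terms of degree below $2g-1$, since $T$ agrees with $\sum f_nt^n$ through degree $2g-2$. By symmetry it has none of degree above $2g+1$, and its coefficient of $t^{2g+1}$ is $q^2$ times that of $t^{2g-1}$. Hence, for some constants $a$ and $b$,
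\[
P(t)P(qt)-D(t)T(t)=a\,t^{2g-1}(1-qt)^2+b\,t^{2g}.
\]
At the roots $t=1/q$ and $t=1$ of $D$ this reads
\[
b=q^{2g}P(1/q)P(1)=q^gP(1)^2,\qquad a(1-q)^2=P(1)P(q)-b.
\]
At $t=q$ it therefore reads
\[
P(q)P(q^2)-D(q)T(q)=q^{2g-1}(1+q)^2\bigl(P(1)P(q)-b\bigr)+q^{2g}b,
\]
which is \eqref{identity} because $(1+q)^2-q=1+q+q^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rank3}]
Divide \eqref{identity} by the unit $D(q)=(1-q)(1-q^2)^2(1-q^3)$. As $P(1)=J$, its three terms become the three terms of \eqref{HN3}. Hence
\begin{equation}\label{compact}
[M(3,L)]=T(q)=f_Nq^N+\sum_{n=0}^{N-1}f_n\,(q^n+q^{4N-3n}).
\end{equation}
This is the sum in the theorem, grouped by $n=k_1+k_2$. Indeed,
\[
f_n=\sum_{k_1+k_2=n}c_{k_1}c_{k_2}q^{k_2}=\sum_{k_1+k_2=n}c_{k_1}c_{k_2}q^{k_1},
\]
and the coefficient of $c_{k_1}c_{k_2}$ in the theorem is $q^nq^{k_2}+q^{4N-3n}q^{k_1}$. This accounts for every $n<N$. In $f_Nq^N$, combine the term $(k_1,k_2)$ with the term $(k_2,k_1)$. We obtain $c_{k_1}c_{k_2}(q^Nq^{k_2}+q^Nq^{k_1})$ for each $k_1<g-1$, together with the middle term $c_{g-1}^2q^{3g-3}$, as required.
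\end{proof}

\section{Completions and final remarks}

\subsection{Dimensional completions}

Sections 4 and 5 apply unchanged in $\widehat{K_0}(\bVar)$ once \eqref{HN2} and \eqref{HN3} are known there. These follow from the usual Harder--Narasimhan count, which we write out in order to keep track of the determinant.

Let $\Bun_{r,d}$ be the stack of bundles of rank $r$ and degree $d$, and let $\cB_{r,L}$ be the stack of bundles $E$ of rank $r$ equipped with an isomorphism $\det E\cong L$. Put $j=J/(q-1)$. We quote two standard facts.
\begin{enumerate}
\item In $\widehat{K_0}(\bVar)$ one has
\[
[\cB_{r,\cO_C}]=q^{(r^2-1)(g-1)}\prod_{i=2}^rZ(q^{-i}),\qquad
[\Bun_{r,d}]=j\,[\cB_{r,\cO_C}].
\]
See \cite[Section 6]{BD} and \cite[Example 1.1]{GPHS}.
\item The Harder--Narasimhan stratum of $\Bun_{r,d}$ whose successive quotients have ranks $r_i$ and degrees $d_i$ is an iterated vector bundle stack over $\prod_i\Bun^{ss}_{r_i,d_i}$, of relative dimension
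\[
e=\sum_{i<k}\bigl(r_ir_k(g-1)+r_id_k-r_kd_i\bigr).
\]
A vector bundle stack of relative dimension $e$ has class $q^e$ times that of its base. See \cite[Section 3.1]{GPHS}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{completions}]
For any line bundle $L'$ and any $x\in C$, the stack of inclusions $E'\subset E$ of colength one at $x$, with $E\in\cB_{r,L'}$, is the projectivization of a rank $r$ vector bundle over each of $\cB_{r,L'}$ and $\cB_{r,L'(-x)}$. Since $[\PP^{r-1}]$ is a unit, $[\cB_{r,L'}]$ is independent of $L'$. By \eqref{FE} we have $z_i=q^{(2i+1)(g-1)}Z(q^{-i-1})$, so (1) gives
\[
[\cB_{r,L}]=z_1\cdots z_{r-1}.
\]

A Poincar\'e bundle exists on $C\times M(r,L)$, so the stable locus of $\cB_{r,L}$ is a $\GG_m$-torsor over $M(r,L)\times B\GG_m$ and has class $[M(r,L)]$. For $r\leq3$, every unstable stratum has a successive quotient of rank one. The isomorphism $\det E\cong L$ expresses this quotient in terms of the others. Thus (2) holds for the unstable strata of $\cB_{r,L}$ with one rank one factor omitted from the base. In rank $2$ we obtain
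\[
[M(2,L)]=z_1-j\sum_{d_1\geq1}q^{g-2d_1},
\]
which is \eqref{HN2}. In rank $3$ the unstable strata are as follows, where $d_1+d_2+d_3=1$ in the last row.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
\text{ranks}&\text{degrees}&\text{class}\\ \hline
(1,2)&(d_1,1-d_1),\ d_1\geq1&q^{2g-1-3d_1}[\Bun^{ss}_{2,1-d_1}]\\
(2,1)&(1-d_3,d_3),\ d_3\leq0&q^{2g-3+3d_3}[\Bun^{ss}_{2,1-d_3}]\\
(1,1,1)&d_1>d_2>d_3&q^{3g-3-2d_1+2d_3}j^2
\end{array}
\]
Subtract these classes from $z_1z_2$ and insert the formula
\[
[\Bun^{ss}_{2,d}]=jz_1-j^2\sum_{u>v,\ u+v=d}q^{g-1+v-u},
\]
which follows from (1) and (2). The terms in $j^2$ are then indexed by triples $(d_1,d_2,d_3)$ of sum $1$, all with $d_1\geq1$ and $d_3\leq0$. Such a triple contributes $q^{3g-3-2d_1+2d_3}j^2$ once if $d_2>d_3$, once if $d_1>d_2$, and once with a minus sign if both inequalities hold. At least one of them holds, so the total multiplicity is $1$. Summing the geometric series gives
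\[
[M(3,L)]=z_1z_2-jz_1\,\frac{q^{2g-1}+q^{2g}}{q^3-1}+j^2\,\frac{q^{3g-1}}{(q^2-1)^2},
\]
which is \eqref{HN3}. Sections 4 and 5 now give both decompositions in $\widehat{K_0}(\bVar)$, and $\chi_c$ carries them to $K_0(\DMhat)$.
\end{proof}

\subsection{Chow motives}

The proofs are complete, but there is also a way to deduce everything from the identities in $\widehat{K_0}(\bVar)$, using neither Theorem \ref{HN} nor $\chi_c$. It is the lifting argument of \cite[Section 2]{FHP2}, adapted to the dimensional completion.

Let $Y$ be the effective Chow motive obtained by reading the right side of Theorem \ref{rank2} or \ref{rank3} as a direct sum. The Grothendieck group of numerical motives is free on the simple objects \cite{Jannsen}. In this group, $[h(M(r,L))]-[Y]$ lies in the image of $F^1$. By resolution of singularities, that image is generated by the classes of the motives $h(W)\otimes\LL^{-n}$ with $W$ smooth projective and $n>\dim W$. These share no simple summand with an effective motive, because
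\[
\mathrm{Hom}(h(V),h(W)\otimes\LL^{-n})=\mathrm{CH}^{\dim V+n}(V\times W)_{\QQ}=0
\]
for every smooth projective variety $V$. So $h(M(r,L))$ and $Y$ are isomorphic as numerical motives. Both are finite dimensional in the sense of Kimura \cite[Propositions 2.3 and 4.1]{FHP1}, and on such motives the functor to numerical motives is full and conservative (\cite{Kimura}; see \cite[Proposition 2.2]{FHP1}). Hence $h(M(r,L))\cong Y$. This recovers the isomorphisms of \cite{FHP1,FHP2}, and taking classes gives the formulas in $\widehat{K_0}(\Chow)$ and $K_0(\DMhat)$.

\begin{thebibliography}{99}

\bibitem{Bano} S. del Ba\~no, \emph{On the Chow motive of some moduli spaces}, J. Reine Angew. Math. \textbf{532} (2001), 105--132.

\bibitem{BD} K. Behrend and A. Dhillon, \emph{On the motivic class of the stack of bundles}, Adv. Math. \textbf{212} (2007), 617--644; arXiv:math/0512640.

\bibitem{BGM} P. Belmans, S. Galkin and S. Mukhopadhyay, \emph{Decompositions of moduli spaces of vector bundles and graph potentials}, arXiv:2009.05568.

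\bibitem{DR} U. V. Desale and S. Ramanan, \emph{Poincar\'e polynomials of the variety of stable bundles}, Math. Ann. \textbf{216} (1975), 233--244.

\bibitem{FHP1} L. Fu, V. Hoskins and S. Pepin Lehalleur, \emph{Motives of moduli spaces of bundles on curves via variation of stability and flips}, arXiv:2011.14872.

\bibitem{FHP2} L. Fu, V. Hoskins and S. Pepin Lehalleur, \emph{Motives of moduli spaces of rank $3$ vector bundles and Higgs bundles on a curve}, arXiv:2102.07546.

\bibitem{GPHS} O. Garc\'ia-Prada, J. Heinloth and A. Schmitt, \emph{On the motives of moduli of chains and Higgs bundles}, J. Eur. Math. Soc. \textbf{16} (2014), 2617--2668; arXiv:1104.5558.

\bibitem{GS} H. Gillet and C. Soul\'e, \emph{Descent, motives and $K$-theory}, J. Reine Angew. Math. \textbf{478} (1996), 127--176.

\bibitem{GL} T. L. G\'omez and K.-S. Lee, \emph{Motivic decompositions of moduli spaces of vector bundles on curves}, arXiv:2007.06067.

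\bibitem{HN} G. Harder and M. S. Narasimhan, \emph{On the cohomology groups of moduli spaces of vector bundles on curves}, Math. Ann. \textbf{212} (1975), 215--248.

\bibitem{HP} V. Hoskins and S. Pepin Lehalleur, \emph{On the Voevodsky motive of the moduli stack of vector bundles on a curve}, arXiv:1711.11072.

\bibitem{Jannsen} U. Jannsen, \emph{Motives, numerical equivalence, and semi-simplicity}, Invent. Math. \textbf{107} (1992), 447--452.

\bibitem{Kapranov} M. Kapranov, \emph{The elliptic curve in the S-duality theory and Eisenstein series for Kac--Moody groups}, arXiv:math/0001005.

\bibitem{Kimura} S.-I. Kimura, \emph{Chow groups are finite dimensional, in some sense}, Math. Ann. \textbf{331} (2005), 173--201.

\bibitem{Lee} K.-S. Lee, \emph{Remarks on motives of moduli spaces of rank 2 vector bundles on curves}, arXiv:1806.11101.

\bibitem{Orlov} D. Orlov, \emph{Derived categories of coherent sheaves and motives}, Russian Math. Surveys \textbf{60} (2005), 1242--1244.

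\end{thebibliography}

\end{document}
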